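\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\Int{\mathbb{Z}}
\newcommand\Rat{\mathbb{Q}}
\newcommand\PC{\mathcal{P}^C}
\newcommand\QC{\mathcal{Q}^C}
\newcommand\Pf{\operatorname{Pf}}
\newcommand\vz{\boldsymbol{z}}
\newcommand\vy{\boldsymbol{y}}
\renewcommand\tilde{\widetilde}
\renewcommand\hat{\widehat}

\title{A Littlewood--Richardson Rule and Positivity\\ for Symplectic $P$-Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Okada's Pieri-type rule expands the product of a symplectic $P$-function and a one-row Schur $P$-function.
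We extend it to Schur $P$-functions of arbitrary shape, using an insertion algorithm for words in the
Temperley--Lieb algebra with parameter $0$.
This settles two of Okada's five positivity conjectures: Schur $P$-functions expand positively in
universal symplectic $P$-functions, and these expand positively in universal symplectic Schur functions.
The other three are proved in part. In particular, the product of a fixed symplectic $P$-function with
any one indexed by a sufficiently long partition has nonnegative coefficients.
\par
Mathematics Subject Classification (MSC2020): 05E05 (primary), 05E10, 05A15 (secondary)
\end{abstract}

\section{Introduction}

Our purpose is to extend the Pieri-type rule for symplectic $P$-functions due to Okada \cite{Okada}
to a Littlewood--Richardson rule, and to apply this rule to the positivity conjectures posed in the same paper.

Schur $P$-functions $P_\lambda$ are the Hall--Littlewood functions at $t=-1$.
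They are indexed by strict partitions, and the coefficients in
$$
P_\mu P_\nu=\sum_\lambda f^\lambda_{\mu,\nu}P_\lambda,
\qquad
P_\eta=\sum_\beta g_{\eta,\beta}s_\beta
$$
are nonnegative integers (see \cite{Stembridge89}).
The same specialization for the root system $C_n$ gives the symplectic $P$-functions $P^C_\lambda(x_1,\dots,x_n)$.
Okada lifted them to symmetric functions $\PC_\lambda$, the \emph{universal symplectic $P$-functions},
just as the irreducible symplectic characters $S^C_\beta(x_1,\dots,x_n)$ lift to the universal characters $s^C_\beta$ of \cite{KT}.
Put $\QC_\lambda=2^{l(\lambda)}\PC_\lambda$, where $l(\lambda)$ is the length of $\lambda$, and consider the expansions
\begin{gather*}
\PC_\mu\PC_\nu=\sum_\lambda\tilde f^\lambda_{\mu,\nu}\PC_\lambda,
\qquad
\QC_\lambda(X\cup Y)=\sum_{\mu,\nu}\tilde d^\lambda_{\mu,\nu}\QC_\mu(X)\QC_\nu(Y),
\\
\PC_\nu=\sum_\beta\tilde g_{\nu,\beta}s^C_\beta,
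\qquad
P^C_\nu(x_1,\dots,x_n)=\sum_\beta\tilde g_{\nu,\beta}(n)S^C_\beta(x_1,\dots,x_n),
\qquad
P_\eta=\sum_\nu b_{\eta,\nu}\PC_\nu.
\end{gather*}
Conjectures 6.1, 6.3, 6.5, 6.6 and 6.9 of \cite{Okada} assert, in this order, that these five families consist of nonnegative integers.
The cases proved there concern top-degree terms, one-row partitions, staircases and sums of two staircases,
together with $\tilde g_{\nu,\beta}(n)$ for $l(\nu)=n$ and $b_{\eta,\nu}$ for $l(\eta)\le2$.
Yanagida \cite{Yanagida} later extended the tableau and Pfaffian formulas of \cite{Okada} to intermediate symplectic $Q$-functions.
We know of no further progress on the conjectures themselves.

We now state our results. Okada's Pieri-type rule describes multiplication by $\PC_{(r)}=P_{(r)}$.
Our main theorem replaces $(r)$ by any strict partition.
It counts \emph{walks} on strict partitions, in which each step adds or removes one box and the length never decreases.
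A walk is labeled by a word $w$, and we attach a permutation $\sigma(w)$ to this word.

\begin{theorem}\label{thm:main1}
(Theorem~\ref{thm:LR})
For strict partitions $\mu$ and $\eta$, the coefficient $c^\lambda_{\mu,\eta}$ in
$$
\PC_\mu\cdot P_\eta=\sum_\lambda c^\lambda_{\mu,\eta}\PC_\lambda
$$
is the number of walks from $\mu$ to $\lambda$ for which $\sigma(w)$ is a shifted tableau word of shape $\eta$.
\end{theorem}

When $|\lambda|=|\mu|+|\eta|$, this is a rule for the classical coefficient $f^\lambda_{\mu,\eta}$.
Let $\delta_r=(r,r-1,\dots,1)$. For a strict partition $\nu$ with $\nu_1\le r$,
let $\nu^*$ be the strict partition whose parts are the elements of $\{1,\dots,r\}$ missing from $\nu$.

\begin{theorem}\label{thm:main2}
(Theorem~\ref{thm:pos})
Conjectures 6.5 and 6.9 of \cite{Okada} are true. More precisely, $b_{\eta,\nu}=c^\nu_{\emptyset,\eta}$, and for every $r\ge\nu_1$,
$$
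\tilde g_{\nu,\beta}=\sum_{\eta\subset\delta_r}b_{\eta^*,\nu^*}\,g_{\eta,\beta}.
$$
\end{theorem}

We do not prove the remaining three conjectures in full.
Corollary~\ref{cor:pos} gives partial results on Conjectures 6.3 and 6.6, and for Conjecture~6.1 we obtain the following.

\begin{theorem}\label{thm:main3}
(Theorem~\ref{thm:f})
The structure constant $\tilde f^\lambda_{\mu,\nu}$ is a nonnegative integer if
$l(\lambda)=l(\mu)\ge\nu_1-1$, or if $l(\lambda)\ge l(\mu)+l(\nu)-1$,
or if $l(\mu)$ exceeds a bound depending only on $\nu$.
\end{theorem}

The strategy for Theorem~\ref{thm:main1} comes from noncommutative Schur functions \cite{FG} and type $B$
Stanley symmetric functions \cite{FK,Kraskiewicz}: we write the Pieri-type rule in terms of local operators and study words in them.
Here the operators satisfy Temperley--Lieb relations. Away from the boundary they are of the kind that describe
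translation functors for the periplectic Lie superalgebra \cite{BDE}.
Words that are not reduced therefore contribute, and the new ingredient is a variant of the
Edelman--Greene insertion \cite{EG} that handles them.
It lets us apply the shifted plactic theory of Haiman \cite{Haiman} and Serrano \cite{Serrano}.

Section~2 rewrites the Pieri-type rule in terms of walks, and Section~3 constructs the insertion algorithm.
Theorems~\ref{thm:main1}, \ref{thm:main2} and \ref{thm:main3} are proved in Sections~4, 5 and 6.

\section{Symplectic $P$-functions and walks}

This section recalls what we need from \cite{Okada} and expresses multiplication by $P_{(r)}$ through local operators.
For standard facts on Schur $P$-functions and $Q_\lambda=2^{l(\lambda)}P_\lambda$, see \cite[III.8]{Macdonald}.

\subsection{Known properties}

Let $q(z)=\sum_rq_rz^r=\prod_i(1+x_iz)/(1-x_iz)$ and $\Gamma=\Rat[q_1,q_2,\dots]$, so that $q_r=2P_{(r)}$ for $r\ge1$.
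The universal symplectic $Q$-functions are determined by
\begin{equation}\label{eq:def}
\sum_{r,s\ge0}\QC_{(r,s)}z^ry^s=\omega(z,y)\bigl(q(z)q(y)-1\bigr),
\qquad
\omega(z,y)=\frac{(z-y)(1-zy)}{(z+y)(1+zy)},
\end{equation}
and $\QC_\lambda=\Pf\bigl(\QC_{(\lambda_i,\lambda_j)}\bigr)$, where a zero is appended to $\lambda$ if $l(\lambda)$ is odd.
Let $\pi_n$ denote evaluation of a symmetric function at $x_1,\dots,x_n,x_1^{-1},\dots,x_n^{-1}$.

\begin{prop}\label{prop:known}
(\cite[Sections 2 and 3, Lemma 5.4, Proposition 6.4, proof of Proposition 6.7]{Okada})
\begin{enumerate}
\item[(1)]
The $\PC_\lambda$ form a basis of $\Gamma$, and $\PC_\lambda-P_\lambda$ is a combination of $P_\eta$ with $|\lambda|-|\eta|$ positive and even.
\item[(2)]
The Laurent polynomials $P^C_\lambda=\pi_n(\PC_\lambda)$ with $l(\lambda)\le n$ are linearly independent, and $\pi_n(\PC_\lambda)=0$ if $l(\lambda)>n$.
For a partition $\beta$ with $l(\beta)\le n$ we have $P^C_{\beta+\delta_n}=S^C_{\delta_n}S^C_\beta$.
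\item[(3)]
The coefficient of $\PC_\lambda$ in $q(z)\PC_\mu$ is $0$ unless $l(\lambda)-l(\mu)\in\{0,1\}$.
In that case it is $\det\bigl(p_{\lambda_i,\mu_j}\bigr)_{1\le i,j\le l(\lambda)}$, where, for $r,s\ge1$,
$$
p_{r,0}=2z^r,\qquad
p_{r,s}=2z^{|r-s|}(1+z^2)\frac{1-z^{2\min(r,s)}}{1-z^2}-\delta_{r,s}.
$$
\item[(4)]
We have $\PC_{\delta_r}=s^C_{\delta_r}$ and $\PC_{\delta_r}(X\cup Y)=\sum_{\nu\subset\delta_r}\PC_\nu(X)\PC_{\nu^*}(Y)$.
\end{enumerate}
\end{prop}

\subsection{Temperley--Lieb relations}

We identify a strict partition with its set of parts, and $[a,b]$ denotes an interval of integers.

\begin{definition}
Let $A$ be a finite subset of $\Int$ and $i\notin A$.
A \emph{step with label $i$} replaces an element $i-1$ or $i+1$ of $A$ by $i$.
For strict partitions we allow only labels $i\ge1$, and we allow one more step with label $1$, which adjoins the part $1$ if it is absent.
In either setting a \emph{walk} is a sequence of steps, and its \emph{word} is the sequence of their labels.
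Let $N^\lambda_\mu(w)$ be the number of walks on strict partitions from $\mu$ to $\lambda$ with word $w$.
\end{definition}

Let $v_i$ ($i\in\Int$) be the linear operator that sends a finite subset of $\Int$ to the formal sum of the results of all steps with label $i$.
Let $u_i$ ($i\ge1$) be the corresponding operator on strict partitions.
Operators act on the right. For a word $w=w_1\cdots w_k$ we put $v_w=v_{w_1}\cdots v_{w_k}$, and we define $u_w$ likewise if $w$ is
\emph{positive}, that is, if all its letters are positive.

\begin{lemma}\label{lem:TL}
We have
$$
v_i^2=0,\qquad v_iv_j=v_jv_i\quad(|i-j|\ge2),\qquad v_iv_{i\pm1}v_i=v_i .
$$
The $u_i$ satisfy the first two relations, and the third one for $i\ge2$.
\end{lemma}

\begin{proof}
The first relation is clear. Consecutive steps with labels $i,j$, where $|i-j|\ge2$, move different elements and neither starts from $i$ or $j$.
So they can be interchanged.

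Let $\{j,j'\}=\{i-1,i+1\}$, and consider a walk from $A$ with word $iji$.
The second step must vacate $i$, so it moves $i$ to $j$, and $j$ must be vacant after the first step.
If $j\in A$, the first two steps are therefore $j\to i\to j$ and lead back to $A$.
If $j\notin A$ and $j'\in A$, the only walk is $j'\to i\to j\to i$. If $j,j'\notin A$, there is no walk.
In each case $Av_iv_jv_i=Av_i$. For $i\ge2$ this argument applies equally to $u_i$.
\end{proof}

We call a word $w$ \emph{admissible} if $v_w\ne0$.

\begin{lemma}\label{lem:adm}
A positive word $w$ with $u_w\ne0$ is admissible.
\end{lemma}

\begin{proof}
Call a word \emph{normal} if it is a concatenation of runs $(n,n-1,\dots,j)$ whose first letters strictly increase.
Both families of operators satisfy the relations $ii=0$, $ij=ji$ ($|i-j|\ge2$) and $i(i-1)i=i$ ($i\ge2$).
We claim that these reduce each word in $[1,n]$ to $0$ or to a normal word in $[1,n]$.
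We use induction on $n$ and then on the length, so it suffices to treat $wa$ with $w$ normal.
The claim is clear if $n$ does not occur in $w$. Otherwise $w=w'(n,\dots,j)$ with $w'$ a word in $[1,n-1]$.
Then $wa=0$ for $a=j$, and $wa$ is normal for $a=j-1$. In the other cases,
$$
wa=w'a\,(n,\dots,j)\quad(a<j-1),\qquad
wa=w'(a-2,\dots,j)(n,\dots,a)\quad(a>j),
$$
and the induction hypothesis applies to the part before the letter $n$.

It remains to show that normal words are admissible.
We show by induction that a normal word $w'(n,\dots,j)$ labels a walk on subsets of $(-\infty,n+1]$ that ends in a subset of $(-\infty,n]$.
Take such a walk for $w'$, using the empty set if $w'$ is empty. It ends in a set $A\subset(-\infty,n-1]$.
If $n-1\notin A$, add $n+1$ to every set of this walk.
Now perform steps with labels $i=n,\dots,j$, moving $i-1$ if it is present and $i+1$ otherwise.
After the step $i$, the site $i-1$ is vacant and $i$ is occupied, so the next step is possible.
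The final set does not contain $n+1$.
\end{proof}

\subsection{Pieri-type rule}

A \emph{hook word} is a word with $w_1>\dots>w_t<\dots<w_r$ for some $1\le t\le r$.

\begin{prop}\label{prop:Pieri}
The coefficient of $\PC_\lambda$ in $\PC_\mu P_{(r)}$ is $\sum_wN^\lambda_\mu(w)$, summed over the positive hook words of length $r$.
\end{prop}

\begin{proof}
Let $n$ be large. A hook word factors in exactly two ways as a strictly decreasing word followed by a strictly increasing one.
Since $u_i^2=0$, it follows that
\begin{equation}\label{eq:T}
(1+zu_n)\cdots(1+zu_2)(1+2zu_1)(1+zu_2)\cdots(1+zu_n)=1+2\sum_wz^{|w|}u_w,
\end{equation}
where $w$ runs over the hook words in $[1,n]$ and $|w|$ is the length.

Let $V$ have basis $\varepsilon_0,\dots,\varepsilon_{n+1}$. Let $U_i$ send $\varepsilon_{i\pm1}$ to $\varepsilon_i$ and the other basis vectors to $0$.
Put $l=l(\mu)$, and identify a strict partition $\lambda$ of length $l$ or $l+1$ with
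$\varepsilon_{\lambda_1}\wedge\dots\wedge\varepsilon_{\lambda_{l+1}}$.
The map induced by $1+zU_i$ on $\bigwedge^{l+1}V$ is then $1+zu_i$, except that no part is adjoined to a partition of length $l+1$.
This exception does not arise when \eqref{eq:T} is applied to $\mu$, because $u_1$ occurs only once.
Hence the coefficient of $\lambda$ in the image of $\mu$ is a minor of the operator $U$ obtained from \eqref{eq:T} by replacing each $u_i$ with $U_i$.

The coefficient of $\varepsilon_0$ in $\varepsilon_sU$ is $\delta_{s,0}$, and for $r\ge1$ that of $\varepsilon_r$ in $\varepsilon_0U$ is $2z^r$.
For $r,s\ge1$, a hook word carrying $\varepsilon_s$ to $\varepsilon_r$ begins with $s\pm1$ and changes by $\pm1$ at each letter.
It is thus determined by its first letter and its least letter $t$. So the coefficient of $\varepsilon_r$ in $\varepsilon_sU$ is
$$
\delta_{r,s}+2\sum_{t=1}^{\min(r,s-1)}z^{r+s-2t}+2\sum_{t=1}^{\min(r,s+1)}z^{r+s+2-2t}=p_{r,s}.
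$$
The minor is therefore the determinant in Proposition~\ref{prop:known}~(3).
\end{proof}

\section{Insertion algorithm}

Here we attach a permutation to each admissible word in a way that respects Knuth moves.

An admissible word has no factor $aa$, and no factor $aba$ with $|a-b|\ge2$.
So each of its non-monotone factors of length $3$ is one side of exactly one of the moves
$$
\text{(K1)}\ \ bac\leftrightarrow bca,\qquad
\text{(K2)}\ \ acb\leftrightarrow cab,\qquad
\text{(K3)}\ \ b\,(b-1)\,b\leftrightarrow b\,(b+1)\,b,
$$
where $a<b<c$. If $w_{i-1}w_iw_{i+1}$ is not monotone, let $K_iw$ be the result of applying this move to it.
By Lemma~\ref{lem:TL} the word $K_iw$ is admissible, and $K_iK_iw=w$. On permutations the $K_i$ are the usual Knuth moves.

\begin{definition}\label{def:ins}
A \emph{row} is a finite set $R\subset\Int$. An integer $x$ is a \emph{cut} of $R$ if $x\in R$ and $x+1\notin R$.
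If $x\le\max R$ is not a cut, then \emph{inserting} $x$ into $R$ \emph{bumps} a letter $m$ and produces a row $R'$, as follows.
\begin{enumerate}
\item[(i)] If $x\notin R$, then $m$ is the least element of $R$ greater than $x$, and $R'=(R\cup\{x\})\setminus\{m\}$.
\item[(ii)] If $x\in R$, then $m$ is the least integer with $[m,x]\subset R$, and $R'=(R\cup\{m-1\})\setminus\{x+1\}$.
\end{enumerate}
Given an admissible word $w=w_1\cdots w_k$, start with empty rows $R_1,R_2,\dots$ and insert $w_1,\dots,w_k$ in turn into $R_1$.
A letter bumped from $R_j$ is inserted into $R_{j+1}$. A letter greater than every element of its row is added to that row, and the bumping stops.
Let $\rho_t$ be the index of the row where the insertion of $w_t$ stops.
We define $\sigma(w)=\sigma_1\cdots\sigma_k$ to be the permutation of $[1,k]$ such that, for $s<t$,
$$
\sigma_s<\sigma_t\quad\text{if and only if}\quad\rho_s\ge\rho_t .
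$$
\end{definition}

For instance, $w=12321$ gives the rows $\{-1,0,1\}$, $\{0\}$, $\{1\}$, with $\rho=(1,1,1,2,3)$ and $\sigma(w)=34521$.

\begin{theorem}\label{thm:sigma}
For an admissible word $w$, the algorithm never has to insert a cut, so $\sigma(w)$ is defined.
It has the same descents as $w$, and $\sigma(K_iw)=K_i\sigma(w)$ whenever $K_iw$ is defined.
\end{theorem}

The proof rests on two lemmas about a single row. Let $v_R$ be the product of the $v_i$, $i\in R$, in increasing order.

\begin{lemma}\label{lem:row1}
If $x$ is a cut of $R$, then $v_Rv_x=0$. In cases (i) and (ii) we have $v_Rv_x=v_mv_{R'}$.
\end{lemma}

\begin{proof}
The first assertion and case (i) follow from $v_x^2=0$ and the commutation relations.
In case (ii) we use in addition
$v_m\cdots v_xv_{x+1}v_x=v_m\cdots v_x=v_mv_{m-1}v_m\cdots v_x$.
\end{proof}

\begin{lemma}\label{lem:row2}
Assume that all the insertions below are defined by (i) or (ii).
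\begin{enumerate}
\item[(1)]
Suppose that $x$ and then $x'$ are inserted into $R$, bumping $m$ and $m'$. Then $m'>m$ if $x'>x$, and $m'<m$ if $x'<x$.
\item[(2)]
Inserting the two sides of a move into $R$ produces the same row, and the two bumped words are the two sides of a move.
\end{enumerate}
\end{lemma}

\begin{proof}
Divide $(-\infty,\max R]$ into \emph{blocks}, each ending at a cut.
A block is a nonempty run of non-elements of $R$ followed by a nonempty run of elements. We call the first of these elements its \emph{center}.
In both cases (i) and (ii), the letter $x$ bumps the center $m$ of its block.
The insertion reads and changes $R$ only on the interval
$$
[h,p]=[\min(x,m-1),\ \max(x+1,m)],
$$
which lies in that block. In particular, insertions into different blocks commute and bump the same letters in either order.
Moreover $R'\cap[h,p]=[h,x]$, so $x$ is a cut of $R'$.

(1) If $x'>x$, the block of $x'$ in $R'$ lies to the right of $x$, so $m'>p\ge m$.
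If $x'<x$, it lies in $(-\infty,x]$, so $m'\le h<m$.

(2) For (K1), once $b$ is inserted, $a$ and $c$ lie in different blocks.
So their insertions commute, and by (1) the bumped words are related by (K1).

For (K3), suppose that the first $b$ bumps $m$. In the resulting row, let $m_-$ and $m_+$ be the centers of the blocks ending at $b$ and beginning at $b+1$.
Inserting $b-1$ replaces $b$ by $m_--1$, and then inserting $b$ replaces $m_+$ by $b$.
On the other side, inserting $b+1$ replaces $m_+$ by $b+1$, and then inserting $b$ replaces $b+1$ by $m_--1$.
The final rows agree. The bumped words are $m\,m_-m_+$ and $m\,m_+m_-$, where $m_-<m<m_+$ by (1).

For (K2), suppose first that $a$ and $c$ lie in different blocks. Their insertions commute, and (1), applied to both sides,
shows that the letter bumped by $b$ lies between the other two. So the bumped words are related by (K2).
If $a$ and $c$ lie in one block, with center $m$, there are three cases.
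\begin{itemize}
\item
Let $c<m$, and let $m'$ be the least element of $R$ greater than $m$.
Both sides produce $(R\cup\{a,b\})\setminus\{m,m'\}$. The word $acb$ bumps $m\,m'c$, and $cab$ bumps $m\,c\,m'$.
These are related by (K1).
\item
Let $a\ge m-1$, and let $m'$ be the least integer with $[m',m]\subset R\cup\{m-1\}$.
Both sides produce $(R\cup\{m-1,m'-1\})\setminus\{b+1,c+1\}$.
The word $acb$ bumps $m\,(a+2)\,m'$, and $cab$ bumps $m\,m'(a+2)$.
These are related by (K1), since $m'<m<a+2$.
\item
Let $a\le m-2$ and $c\ge m$. Then $ac$ and $ca$ both produce $(R\cup\{a\})\setminus\{c+1\}$,
and they bump $m\,(m+1)$ and $m\,(m-1)$ respectively.
By (1), the letter $b$ must then bump $m$. So the bumped words are related by (K3).\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sigma}]
Let $k=|w|$, and let $n$ exceed all letters of $w$. Call an integer \emph{small} if it is at most $n$, and \emph{large} otherwise.
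Choose sets $S_1,\dots,S_k$, each consisting of $k$ even integers greater than $n+2$, with $\min S_j>\max S_{j+1}$.
We construct words $w=w^{(0)},w^{(1)},\dots,w^{(k)}$ such that the small letters of $w^{(j)}$ form an admissible word
and its large letters are distinct elements of $S_1\cup\dots\cup S_j$.

Let $y$ be the subword of small letters of $w^{(j-1)}$. It labels a walk on subsets of $(-\infty,n+1]$.
Adding the elements $s+1$ ($s\in S_j$) to the initial set shows that $v_{S_j}v_y\ne0$.
Insert $y$ into the row $S_j$. Before each insertion the row still has a large element, and by Lemma~\ref{lem:row1} no cut is ever inserted.
If $y'$ is the bumped word and $R$ is the final row, then $v_{y'}v_R=v_{S_j}v_y\ne0$.
The large letters of $y'$ are elements of $S_j$ in increasing order. They commute with the small letters, which therefore form an admissible word.
Let $w^{(j)}$ be obtained from $w^{(j-1)}$ by replacing $y$ with $y'$.

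If $y$ is nonempty, the first letter of $y'$ is large. Hence $w^{(k)}$ consists of distinct large letters.
A letter of $y$ bumps a large letter exactly when it exceeds all small elements of the row.
So the small elements of the row evolve as $R_j$ does in Definition~\ref{def:ins}, and the $t$th letter becomes large in round $\rho_t$.
Thus $\sigma(w)$ is defined, and its letters are in the same relative order as those of $w^{(k)}$.

The large letters of $w^{(j-1)}$ exceed all letters of $y$ and $y'$.
So each round preserves descents, by Lemma~\ref{lem:row2}~(1).
Now run the construction for $w$ and $K_iw$ together, and suppose that before some round the two words differ by a move in positions $i-1,i,i+1$.
If these three letters are small, the words still differ by such a move after the round, by Lemma~\ref{lem:row2}~(2).
Otherwise the move is (K1) or (K2), and $c$ is large. The two words then have the same small subword.
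The relative order of $a,b,c$ survives the round by Lemma~\ref{lem:row2}~(1), so the words again differ by a move.
After $k$ rounds we obtain $\sigma(K_iw)=K_i\sigma(w)$.
\end{proof}

\section{Littlewood--Richardson rule}

In this section we prove the main theorem.
A permutation is a \emph{shifted tableau word of shape $\eta=(\eta_1,\dots,\eta_l)$} if it is a concatenation
$h^l\cdots h^1$ of hook words with $|h^i|=\eta_i$ such that no subword of $h^{i+1}h^i$ longer than $h^i$ is a hook word ($1\le i<l$).

\begin{theorem}\label{thm:LR}
For strict partitions $\lambda$, $\mu$ and $\eta$, the coefficient of $\PC_\lambda$ in $\PC_\mu P_\eta$ is
$$
c^\lambda_{\mu,\eta}=\sum_wN^\lambda_\mu(w),
$$
where $w$ runs over the positive admissible words such that $\sigma(w)$ is a shifted tableau word of shape $\eta$.
\end{theorem}

\begin{example}
For $\mu=\emptyset$ and $\eta=(3,2)$, the contributing words are $12321$ and $12312$, with $\sigma=34521$ and $34512$.
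The first labels two walks, ending at $(1)$ and $(2,1)$. The second labels two walks, ending at $(2,1)$ and $(3,2)$. Thus
$$
P_{(3,2)}=\PC_{(3,2)}+2\PC_{(2,1)}+\PC_{(1)},
$$
in agreement with \cite[Proposition~6.10]{Okada}.
\end{example}

The \emph{shifted plactic classes} of permutations are generated by the following relations on four consecutive letters,
where only the relative order of these letters is shown:
\begin{equation}\label{eq:shifted}
\begin{gathered}
1243\equiv1423,\quad 1342\equiv1324,\quad 2341\equiv2314,\quad 2143\equiv2413,\\
4132\equiv1432,\quad 4231\equiv2431,\quad 3241\equiv3421,\quad 3142\equiv3412.
\end{gathered}
\end{equation}

\begin{prop}\label{prop:Serrano}
(Serrano \cite[Theorems 1.4 and 1.14, Section 2]{Serrano})
Every shifted plactic class contains exactly one shifted tableau word, whose shape is called the shape of the class.
In a class of shape $\eta$, the number of concatenations of hook words of lengths $r_1,\dots,r_s$
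is the coefficient of $P_\eta$ in $P_{(r_1)}\cdots P_{(r_s)}$.
\end{prop}

The second assertion is Serrano's theorem that the shifted plactic Schur $P$-functions multiply as the $P_\eta$ do, applied to one-row shapes.

With Section~6 in mind, we prove slightly more than Theorem~\ref{thm:LR} requires.
Let $\sim$ be the equivalence relation on positive words generated by interchanging adjacent letters that differ by at least $2$,
and by (K3) with $b\ge2$.
A \emph{weight} is a function $W$ from positive words to nonnegative integers that is constant on $\sim$-classes,
vanishes on non-admissible words, and has finite support in each length.
By Lemmas~\ref{lem:TL} and \ref{lem:adm}, $N^\lambda_\mu$ is a weight.
For a weight $W$, define a linear map $\varphi_W:\Gamma\to\Rat$ by
$$
\varphi_W(P_\eta)=\sum_wW(w),
$$
the sum being over the same words as in Theorem~\ref{thm:LR}.

\begin{lemma}\label{lem:weight}
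For a weight $W$ and positive integers $r_1,\dots,r_s$, we have
$$
\varphi_W\bigl(P_{(r_1)}\cdots P_{(r_s)}\bigr)=\sum W(h^1\cdots h^s),
$$
where each $h^i$ runs over the positive hook words of length $r_i$.
\end{lemma}

\begin{proof}
For a permutation $\tau$, let $M(\tau)$ be the sum of $W(w)$ over the positive admissible words with $\sigma(w)=\tau$.
We claim that $M$ is constant on shifted plactic classes.

Suppose that $\tau'$ is obtained from $\tau$ by one relation \eqref{eq:shifted}, read in either direction.
Record the ascents and descents among the four letters of $\tau$ by $+$ and $-$.
Inspection of \eqref{eq:shifted} shows that $\tau'=K_j\tau$, where $K_j$ acts
\begin{center}
on the first three letters if the pattern is $({+}{-}{-})$ or $({-}{+}{-})$,\\
on the last three letters if the pattern is $({+}{+}{-})$ or $({+}{-}{+})$.
\end{center}
Let $w$ be positive and admissible with $\sigma(w)=\tau$. It has the same pattern.
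If the factor of $w$ on which $K_j$ acts were $121$, the pattern would be $({+}{-}{-})$ or $({+}{+}{-})$,
and the remaining letter would be smaller than $1$. This is impossible.
Hence $K_jw$ is positive and $K_jw\sim w$.
By Theorem~\ref{thm:sigma}, $K_j$ thus injects the words counted by $M(\tau)$ into those counted by $M(\tau')$, preserving $W$.
So $M(\tau)\le M(\tau')$, and the claim follows by symmetry.

Since $\sigma$ preserves descents, the right-hand side of the lemma is the sum of $M(\tau)$ over the permutations
that are concatenations of hook words of lengths $r_1,\dots,r_s$.
Grouping these by classes and using Proposition~\ref{prop:Serrano}, we get the left-hand side.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LR}]
Take $W=N^\lambda_\mu$. By Lemma~\ref{lem:weight} and repeated use of Proposition~\ref{prop:Pieri},
$\varphi_W(F)$ is the coefficient of $\PC_\lambda$ in $\PC_\mu F$ whenever $F=P_{(r_1)}\cdots P_{(r_s)}$.
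These products span $\Gamma$, so the same holds for every $F\in\Gamma$, and in particular for $F=P_\eta$.
\end{proof}

\section{Positivity of transition coefficients}

We now deduce Conjectures 6.5 and 6.9 of \cite{Okada}.
The second is a special case of Theorem~\ref{thm:LR}, and the first follows from it by taking complements in a staircase.

\begin{theorem}\label{thm:pos}
The coefficients $b_{\eta,\nu}$ and $\tilde g_{\nu,\beta}$ are nonnegative integers.
We have $b_{\eta,\nu}=c^\nu_{\emptyset,\eta}$ and, for $r\ge\nu_1$,
\begin{equation}\label{eq:g}
\tilde g_{\nu,\beta}=\sum_\eta b_{\eta^*,\nu^*}\,g_{\eta,\beta},
\end{equation}
where $\eta$ runs over the strict partitions contained in $\delta_r$. Moreover $\tilde g_{\nu,\beta}=0$ unless $\beta\subset\delta_r$.
\end{theorem}

\begin{proof}
The formula for $b_{\eta,\nu}$ is the case $\mu=\emptyset$ of Theorem~\ref{thm:LR}.

Let $\Theta$ be the linear map with $\Theta(s_\beta)=s^C_\beta$, and let $\Delta F=F(X\cup Y)$ be the coproduct.
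By Littlewood's formula (see \cite{KT}), $\Theta$ is the adjoint of multiplication by $\prod_{i<j}(1-x_ix_j)$.
Like every skewing operator, it preserves $\Gamma$ and satisfies
\begin{equation}\label{eq:Theta}
\Delta\circ\Theta=(\Theta\otimes1)\circ\Delta=(1\otimes\Theta)\circ\Delta .
\end{equation}
Applying this to $s_{\delta_r}$ and using Proposition~\ref{prop:known}~(4), we obtain
\begin{equation}\label{eq:stair}
\sum_{\beta\subset\delta_r}s^C_\beta(X)\,s_{\delta_r/\beta}(Y)=\sum_{\nu\subset\delta_r}\PC_\nu(X)\,\PC_{\nu^*}(Y).
\end{equation}
Take the coefficient of $s^C_\beta(X)$ in \eqref{eq:stair}, and the coefficient of $s_\beta(X)$ in its top-degree part. This gives
$$
\sum_\nu\tilde g_{\nu,\beta}\PC_{\nu^*}=s_{\delta_r/\beta}=\sum_\eta g_{\eta,\beta}P_{\eta^*},
$$
where $s_{\delta_r/\beta}=0$ unless $\beta\subset\delta_r$.
(The second equality expresses the $P$-positivity of skew staircases, due to Ardila--Serrano \cite{AS} and DeWitt \cite{DeWitt}.)
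Comparing coefficients of $\PC_{\nu^*}$ finishes the proof.
\end{proof}

\begin{corollary}\label{cor:pos}
\begin{enumerate}
\item[(1)]
If $n\ge\nu_1-1$, then $\pi_n(\PC_\nu)=\sum_{l(\beta)\le n}\tilde g_{\nu,\beta}S^C_\beta$.
In particular, $\tilde g_{\nu,\beta}(n)$ is a nonnegative integer in this range.
\item[(2)]
If $l(\lambda)\le l(\mu)+1$, then
$\tilde d^\lambda_{\mu,\nu}=\sum_\eta2^{l(\eta)-l(\nu)}f^\lambda_{\mu,\eta}b_{\eta,\nu}$ is a nonnegative integer.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Taking $r=\nu_1$ in Theorem~\ref{thm:pos}, we see that only $\beta$ with $l(\beta)\le n+1$ occur in $\PC_\nu$.
By \cite{KT}, $\pi_n(s^C_\beta)$ equals $S^C_\beta$ if $l(\beta)\le n$ and $0$ if $l(\beta)=n+1$.

(2) The skew function $\QC_{\lambda/\mu}=\sum_\nu\tilde d^\lambda_{\mu,\nu}\QC_\nu$ is given by a Pfaffian \cite[Section~3.2]{Okada},
and so is $Q_{\lambda/\mu}=\sum_\eta f^\lambda_{\mu,\eta}Q_\eta$ \cite[III.8]{Macdonald}.
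Both vanish if $l(\lambda)<l(\mu)$, and both reduce to $\det(q_{\lambda_i-\mu_j})_{1\le i,j\le l(\lambda)}$ if $l(\lambda)-l(\mu)\in\{0,1\}$.
This gives the formula.
The word of a walk counted by $b_{\eta,\nu}$ is a concatenation of $l(\eta)$ hook words, and each of them adjoins at most one part.
So $b_{\eta,\nu}=0$ unless $l(\eta)\ge l(\nu)$.
\end{proof}

\section{Structure constants for multiplication}

This last section treats Conjecture~6.1 of \cite{Okada}.
The matrix $(b_{\eta,\nu})$ is integral and unitriangular, so all $\tilde f^\lambda_{\mu,\nu}$ are integers and only their sign is in question.

\begin{theorem}\label{thm:f}
We have $\tilde f^\lambda_{\mu,\nu}\ge0$ in each of the following cases.
\begin{enumerate}
\item[(1)] $l(\lambda)=l(\mu)\ge\nu_1-1$.
\item[(2)] $l(\lambda)\ge l(\mu)+l(\nu)-1$. Here there is a formula of Newell--Littlewood type, summed over strict partitions:
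\begin{equation}\label{eq:NL}
\tilde f^\lambda_{\mu,\nu}=\sum_{\alpha,\beta,\gamma}2^{l(\alpha)+l(\beta)+l(\gamma)-l(\mu)-l(\nu)}
f^\mu_{\alpha,\beta}f^\nu_{\alpha,\gamma}f^\lambda_{\beta,\gamma}.
\end{equation}
\item[(3)] $l(\mu)\ge L(\nu)$, where $L(\nu)$ is a constant depending only on $\nu$, and $\lambda$ is arbitrary.
\end{enumerate}
\end{theorem}

Two lemmas are needed. For $\vz=(z_1,\dots,z_m)$, put $\Omega(\vz)=\prod_{i<j}(1+z_iz_j)/(1-z_iz_j)$ and define $\hat Q_\lambda(\vz)$ by
\begin{equation}\label{eq:dual}
\sum_\lambda\PC_\lambda\,\hat Q_\lambda(\vz)=\prod_{i=1}^mq(z_i)=\sum_\lambda P_\lambda\,Q_\lambda(\vz).
\end{equation}
By Proposition~\ref{prop:known}~(3), $\hat Q_\lambda(\vz)=0$ if $l(\lambda)>m$.
Otherwise its lowest-degree term is $Q_\lambda(\vz)$, so expansions in these series are unique.

\begin{lemma}\label{lem:dual}
\begin{enumerate}
\item[(1)] If $l(\lambda)\ge m-1$, then $\hat Q_\lambda(\vz)=\Omega(\vz)Q_\lambda(\vz)$.
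\item[(2)] The function $\PC_\nu$ is a linear combination of the $P_\eta$ with $\eta\subset\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ be even and $\omega_{ij}=\omega(z_i,z_j)$.
Schur's Pfaffian identity in the variables $z_i/(1+z_i^2)$ reads $\Pf(\omega_{ij})=\prod_{i<j}\omega_{ij}$. Together with \eqref{eq:def} it gives
\begin{equation}\label{eq:Pf}
\prod_{1\le i<j\le M}\omega_{ij}\prod_{i=1}^Mq(z_i)=\Pf\Bigl(\omega_{ij}+\sum_{r,s}\QC_{(r,s)}z_i^rz_j^s\Bigr)_{1\le i,j\le M}.
\end{equation}

(1) Take $M\in\{m,m+1\}$, and put $z_{m+1}=0$.
By the formula for the Pfaffian of a sum and the minor-summation formula \cite{IW}, the right-hand side of \eqref{eq:Pf} equals
$$
\sum_I\pm\Pf(\omega_{ij})_{i,j\notin I}\sum_\lambda\QC_\lambda\det\bigl(z_i^{\lambda_j}\bigr)_{i\in I,\,1\le j\le|I|}.
$$
Here $I\subset[1,M]$ has even size, the sign depends only on $I$, and $l(\lambda)\in\{|I|-1,|I|\}$.
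If $l(\lambda)\ge m-1$, then in a nonzero term the complement of $I$ is either empty or of the form $\{i,m+1\}$.
The Pfaffian factor is $1$ in both cases, so the coefficient of $\QC_\lambda$ does not involve $\omega$.
The same calculation applies to Schur $Q$-functions, with $(z-y)/(z+y)$ in place of $\omega(z,y)$.
By \eqref{eq:dual} we get
$\hat Q_\lambda(\vz)\prod_{i<j}\omega_{ij}=Q_\lambda(\vz)\prod_{i<j}(z_i-z_j)/(z_i+z_j)$, as required.

(2) Take $M\in\{l(\nu),l(\nu)+1\}$, and expand \eqref{eq:Pf} in the region $1>|z_1|>\dots>|z_M|$.
For $i<j$, every monomial $z_i^rz_j^s$ of $\omega_{ij}$ has $r\le s$. So the coefficient of $\vz^\nu$ is $\QC_\nu$.
For $\alpha\in\Int^M$, let $Q_\alpha$ be the coefficient of $\vz^\alpha$ in $\prod_{i<j}\frac{z_i-z_j}{z_i+z_j}\prod_iq(z_i)$.
Since $\Omega(\vz)^{-1}$ is a power series, $\QC_\nu$ is a combination of the $Q_\alpha$ with $\alpha_i\le\nu_i$ for all $i$.
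The standard straightening rules \cite[III.8]{Macdonald} say that $Q_\alpha=0$ if the last entry is negative, that a final zero may be dropped, and that
$$
Q_{(\dots,r,s,\dots)}+Q_{(\dots,s,r,\dots)}=2(-1)^r\delta_{r+s,0}\,Q_{(\dots,\dots)} .
$$
They express $Q_\alpha$ through the $Q_\eta$ whose parts are among the entries of $\alpha$, and such $\eta$ satisfy $\eta\subset\nu$.
\end{proof}

\begin{lemma}\label{lem:shuffle}
Let $A,B$ be sets of positive integers with $|a-b|\ge3$ for all $a\in A$, $b\in B$.
Let $W'$ and $W''$ be weights supported on words in $A$ and in $B$ respectively.
Put $(W'*W'')(w)=W'(w|_A)\,W''(w|_B)$ if $w$ is a word in $A\cup B$, and $0$ otherwise.
Then $W'*W''$ is a weight, and $\varphi_{W'*W''}=(\varphi_{W'}\otimes\varphi_{W''})\circ\Delta$.
\end{lemma}

\begin{proof}
Walks for $w|_A$ and $w|_B$ can be taken on subsets of the disjoint sets $A+[-1,1]$ and $B+[-1,1]$.
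So a shuffle of admissible words in $A$ and in $B$ is admissible.
A generator of $\sim$ either fixes both subwords or acts as such a generator on one of them. Hence $W'*W''$ is a weight.

For any weight $W$, Lemma~\ref{lem:weight} says that $\varphi_W(q_{r_1}\cdots q_{r_s})=\sum W(d^1e^1\cdots d^se^s)$,
where $d^i$ is strictly decreasing, $e^i$ is strictly increasing and $|d^i|+|e^i|=r_i$.
A strictly decreasing (or increasing) word in $A\cup B$ is the same thing as a pair of such words in $A$ and in $B$.
Since $\Delta q_r=\sum_iq_i\otimes q_{r-i}$, the two functionals agree on all products $q_{r_1}\cdots q_{r_s}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:f}]
(1) Let $n=l(\mu)$. By Proposition~\ref{prop:known}~(2), for $F\in\Gamma$ and $l(\lambda)=n$,
\begin{equation}\label{eq:layer}
\text{the coefficient of $\PC_\lambda$ in $\PC_\mu F$ is that of $S^C_{\lambda-\delta_n}$ in $S^C_{\mu-\delta_n}\pi_n(F)$.}
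\end{equation}
This is nonnegative if $\pi_n(F)$ is the character of a representation. For $F=\PC_\nu$ that holds by Corollary~\ref{cor:pos}~(1).

\smallskip
(2) Let $\vz$ and $\vy$ consist of $l(\mu)$ and $l(\nu)$ variables.
By \eqref{eq:dual}, $\tilde f^\lambda_{\mu,\nu}$ is the coefficient of $\hat Q_\mu(\vz)\hat Q_\nu(\vy)$ in $\hat Q_\lambda(\vz,\vy)$.
Lemma~\ref{lem:dual}~(1) and the Cauchy identity give
$$
\hat Q_\lambda(\vz,\vy)=\Omega(\vz)\Omega(\vy)\sum_{\alpha,\beta,\gamma}f^\lambda_{\beta,\gamma}\,
P_\alpha(\vz)Q_\beta(\vz)\,Q_\alpha(\vy)Q_\gamma(\vy).
$$
A nonzero term has $l(\beta)\le l(\mu)$, $l(\gamma)\le l(\nu)$ and $l(\beta)+l(\gamma)\ge l(\lambda)$.
Hence $l(\beta)\ge l(\mu)-1$ and $l(\gamma)\ge l(\nu)-1$.
Every $Q_\kappa(\vz)$ occurring in $P_\alpha(\vz)Q_\beta(\vz)$ has $\kappa\supset\beta$,
so $\Omega(\vz)Q_\kappa(\vz)=\hat Q_\kappa(\vz)$ by Lemma~\ref{lem:dual}~(1). The same holds for $\vy$.
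Expanding the two products yields \eqref{eq:NL}.

\smallskip
(3) We may assume $k=|\nu|\ge1$. Let $Z=\{t\in\mu:t+1\notin\mu\}$.
Either $\mu$ contains $2k+2$ consecutive integers, or $|Z|\ge l(\mu)/(2k+1)$. So it suffices to treat the following two cases.

\emph{Case 1: $\mu\supset[s-k,s+k+1]$ for some $s$.}
A vacancy advances by at most one site in each step.
So $s$ and $s+1$ stay occupied throughout any walk of length at most $k$ from $\mu$, and we may assume $s,s+1\in\lambda$.
Put $A=[1,s-1]$, $B=[s+2,\infty)$ and
$$
\lambda'=(\lambda\cap[1,s])\cup(\mu\setminus[1,s]),\qquad\mu''=\mu\cup[1,s],\qquad\lambda''=\lambda\cup[1,s].
$$
Let $W'$ be the restriction of $N^{\lambda'}_\mu$ to words in $A$ of length at most $k$.
It is a weight, because no walk of such length from $\mu$ uses the label $s$.
Let $W''$ be the restriction of $N^{\lambda''}_{\mu''}$ to words of length at most $k$. It is a weight supported on words in $B$.
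We have $N^\lambda_\mu=W'*W''$ on words of length at most $k$.

By \eqref{eq:g}, $\PC_\nu=\sum_\eta b_{\eta^*,\nu^*}\Theta(P_\eta)$. Thus Theorem~\ref{thm:LR}, Lemma~\ref{lem:shuffle} and \eqref{eq:Theta} give
$$
\tilde f^\lambda_{\mu,\nu}=\sum_{\eta,\kappa}b_{\eta^*,\nu^*}\,\varphi_{W'}(P_{\eta/\kappa})\,\varphi_{W''}\bigl(\Theta(P_\kappa)\bigr),
$$
where $|\kappa|\le|\eta|\le k$. Here $\varphi_{W'}(P_{\eta/\kappa})\ge0$, since skew $P$-functions are $P$-positive.
Let $n=l(\mu'')$, so that $n\ge k$. If $l(\lambda'')\ne n$, then $W''=0$.
Otherwise $\varphi_{W''}(\Theta(P_\kappa))\ge0$ by \eqref{eq:layer} for $\mu''$ and $\lambda''$,
because $\pi_n(\Theta(P_\kappa))=\sum_\beta g_{\kappa,\beta}S^C_\beta$ is the character of a representation.

\emph{Case 2: $|Z|$ is large.}
Write $c_\eta=c^\lambda_{\mu,\eta}$ and $D=|Z|/k-2k-8$. We claim that
\begin{equation}\label{eq:growth}
c_\xi\ge D\,c_\eta\qquad\text{if $\eta\subset\xi\subset\nu$ and $|\xi|=|\eta|+2$.}
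\end{equation}
Say that a word $w$ \emph{avoids} $t\in Z$ if no word $w'\sim w$ has a letter in $[t-2,t+3]$.
Let $W'_t$ be the restriction of $N^\lambda_\mu$ to the words of length $|\eta|$ that avoid $t$.
Let $W''_t$ be the indicator function of the two-letter word $(t+1)\,t$. Both are weights.
As $(t+1)\,t$ labels a walk from $\mu$ to itself, we have $W'_t*W''_t\le N^\lambda_\mu$.
A word in the support of $W'_t*W''_t$ contains the letter $t$ and has length at most $k$, so $\sum_tW'_t*W''_t\le kN^\lambda_\mu$.
The coefficient of $P_\eta\otimes P_{(2)}$ in $\Delta P_\xi$ is $2^{l(\eta)+1-l(\xi)}f^\xi_{\eta,(2)}\ge1$.
Lemma~\ref{lem:shuffle} now gives
$$
k\,c_\xi\ge\sum_{t\in Z}\varphi_{W'_t*W''_t}(P_\xi)\ge\sum_{t\in Z}\varphi_{W'_t}(P_\eta).
$$
An admissible word $w$ of length at most $k$ labels a walk from a subset of $\Int$ whose elements are all within distance $1$ of letters of $w$.
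If $w'\sim w$, then $v_{w'}=v_w$, so $w'$ labels a walk from the same set.
Hence each letter of $w'$ is within distance $k+1$ of a letter of $w$.
It follows that $w$ avoids all but at most $k(2k+8)$ elements of $Z$.
The last sum is therefore at least $kD\,c_\eta$, which proves \eqref{eq:growth}.

By Lemma~\ref{lem:dual}~(2) and Proposition~\ref{prop:known}~(1), we can write $\PC_\nu=P_\nu+\sum_\eta a_\eta P_\eta$,
where $\eta\subsetneq\nu$ and $|\nu|-|\eta|$ is even.
Suppose that $|Z|$ is so large that $D\ge\max(1,\sum_\eta|a_\eta|)$. This condition depends only on $\nu$.
Iterating \eqref{eq:growth} gives $c_\eta\le c_\nu/D$ for each of these $\eta$, and hence
$\tilde f^\lambda_{\mu,\nu}=c_\nu+\sum_\eta a_\eta c_\eta\ge0$.
\end{proof}

\end{document}
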